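# Geometrically formal four-manifolds of nonnegative curvature, without gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bär's classification of geometrically formal four-manifolds with nonnegative sectional curvature. Earlier proofs recognize $\mathbb{CP}^2$ through Seiberg–Witten theory and Taubes's construction of pseudoholomorphic curves. We obtain the required pseudoholomorphic sphere directly from the second variation of energy. The proof also shows that the original list omits one family, consisting of sphere bundles over the Klein bottle.

## 1. Introduction

A closed Riemannian manifold is *geometrically formal* if wedge products of harmonic forms are harmonic. On a connected oriented manifold of this kind, harmonic forms have constant pointwise inner products, because $\alpha\wedge *\beta=\langle\alpha,\beta\rangle\,\mathrm{vol}$ is harmonic.

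A *twisted product* $\Sigma\tilde\times_\rho T^b$ is a quotient $(\Sigma\times\mathbb R^b)/\Gamma$. Here $\Gamma$ is a lattice, acting on $\mathbb R^b$ by translations and on $\Sigma$ by orientation-preserving isometries through a homomorphism $\rho$.

**Theorem A.** *Let $M$ be a closed connected oriented Riemannian four-manifold that is geometrically formal and has sectional curvature $K\ge0$. Then one of the following holds.*

1. *$M$ is a rational homology sphere with finite fundamental group.*
2. *$M$ is diffeomorphic to $\mathbb{CP}^2$.*
3. *$M$ is flat.*
4. *$M$ is isometric to $S^2\tilde\times_\rho T^2$, where $T^2$ is flat and $S^2$ has $K\ge0$.*
5. *$M$ is isometric to $\Sigma^3\tilde\times_\rho S^1$, where $\Sigma$ has $K\ge0$ and is diffeomorphic to a spherical space form or to $\mathbb{RP}^3\sharp\mathbb{RP}^3$.*
6. *$M$ is isometric to a product $S^2\times S^2$, where both factors have $K\ge0$.*
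7. *$M$ is isometric to $(S^2\times\mathbb R^2)/\Gamma$, where $S^2$ has $K\ge0$ and $\Gamma$ is the deck group of a flat Klein bottle $\mathbb R^2/\Gamma$. The group acts isometrically on $S^2$, and an element reverses the orientation of $S^2$ exactly when it reverses that of $\mathbb R^2$.*

Bär's main theorem [1] is this statement without case 7. The omission is an error: manifolds of type 7 exist, and each satisfies the hypotheses but belongs to none of cases 1–6 (Section 5). Thus Theorem A gives Bär's conclusion for every manifold for which it is true.

### Previous proofs

The hardest four-dimensional step is case 2. Bär, following Kotschick [8], observes that $M$ is symplectic and admits a metric of positive scalar curvature. He then quotes the classification of such manifolds by Liu [11] and Ohta–Ono [17]. Kim's later extensions to almost Kähler manifolds of nonnegative biorthogonal curvature [5, 6] quote the same classification.

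That classification has two stages; see the recent account in [10]. First, a pseudoholomorphic sphere is produced using Seiberg–Witten invariants, wall crossing, and Taubes's theorem "SW $\Rightarrow$ Gr" [22]. Second, McDuff's theory identifies the manifold from the sphere. Every earlier proof of case 2 known to me depends on both stages.

### What is new

We replace the whole first stage by a direct proof of the following statement.

**Theorem B.** *A closed connected almost Kähler four-manifold $(M,g,\omega,J)$ with $K\ge0$, positive signature and $\pi_2(M)\ne0$ contains a nonconstant $J$-holomorphic sphere.*

The method is that of Siu and Yau [21]: test the stability of a harmonic sphere $f$ with the field $Jf_z$. They work with Kähler metrics, as does Seshadri [20] in a version using isotropic curvature. When $J$ is not parallel, a term of the wrong sign appears. The new observation is that in dimension four this term is bounded, with exactly the constant needed, by the Bochner formula for $\omega$ (Lemma 1). A conformal perturbation, in the spirit of G. Liu [12], handles the case where the curvature is not strictly positive.

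The resulting proof of Theorem A uses no gauge theory, either directly or through its references. The remaining cases are also shorter. A single parallel one-form treats all infinite fundamental groups at once. This removes the Abel–Jacobi lemma, the division into cases by $b_1$, and the Gromov–Lawson theorem used in [1]. No result of [1] or of Kotschick's papers is assumed.

### Quoted results

Besides textbook material (Hodge theory, Bochner formulas, de Rham splitting, Chern–Weil theory and elliptic regularity), we use four classical theorems.

**(CG)** Cheeger–Gromoll [3, §9]. The universal cover of a closed manifold with $K\ge0$ is isometric to the product of a compact manifold and a Euclidean space. Its isometries preserve this splitting.

**(H)** Hamilton [4, Thm. 1.2]. A closed three-manifold with $K\ge0$ and finite fundamental group is diffeomorphic to a spherical space form.

**(SU)** Sacks–Uhlenbeck [18, §§3, 5]; see also [15]. Let $M$ be a closed Riemannian manifold. If $\pi_2(M)\neq0$, some smooth harmonic map has least energy among all homotopically nontrivial maps $S^2\to M$. Every harmonic map $\mathbb C\to M$ of finite energy extends to a smooth harmonic map of $S^2$.

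**(McD)** McDuff [13, Prop. 1.2 and Thm. 1.4]; see also [23, Ch. 7]. Let $(M,\omega)$ be a closed connected symplectic four-manifold with a compatible almost complex structure $J$. If it contains a somewhere injective $J$-holomorphic sphere with $c_1\ge2$, then $M$ is diffeomorphic to $\mathbb{CP}^2$, to an $S^2$-bundle over an oriented surface, or to a blow-up of one of these.

Result (H) cannot be avoided, since it follows from Theorem A applied to $\Sigma\times S^1$. Result (McD) is the second stage described above, in the version that does not require the sphere to be embedded. It involves no curvature and predates Seiberg–Witten theory.

## 2. A pointwise inequality

We identify vectors with covectors. For an orthonormal frame, the forms $e_i\wedge e_j$ with $i<j$ are orthonormal. We extend $g$ complex bilinearly and write $\langle\xi,\eta\rangle=g(\xi,\bar\eta)$.

Let $s$ be the scalar curvature. On $\Lambda^2=\Lambda^+\oplus\Lambda^-$, the curvature operator $\mathcal R$ has diagonal blocks $W^\pm+s/12$, where $W^\pm$ are trace-free. The Hodge Laplacian on $\Lambda^\pm$ is $\nabla^*\nabla+P^\pm$, where
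$$P^\pm=\frac s3-2W^\pm .$$
Let $\lambda:M\to\mathbb R$ be the smallest eigenvalue of $P^-$. It is a continuous function.

In Sections 2 and 3 we assume that $K\ge0$ and that $M$ is *almost Kähler*. This means that $M$ carries a closed self-dual form $\omega$ with $|\omega|^2=2$. Then $\omega$ is harmonic and symplectic, and $\omega=g(J\cdot,\cdot)$ defines an orthogonal almost complex structure $J$.

We start with a computation going back to Seaman [19]; compare [6, Lemma 3]. If $\alpha\in\Lambda^+_p$ and $\beta\in\Lambda^-_p$ have unit length, then $\alpha+\beta=\sqrt2\,e_1\wedge e_2$ and $\alpha-\beta=\sqrt2\,e_3\wedge e_4$ in some orthonormal frame. Therefore
$$\langle P^+\alpha,\alpha\rangle+\langle P^-\beta,\beta\rangle=s-2(K_{12}+K_{34})=2(K_{13}+K_{14}+K_{23}+K_{24})\ge0 .$$
Since $\omega$ is harmonic of constant length, the Bochner formula gives $\langle P^+\omega,\omega\rangle=-|\nabla\omega|^2$ pointwise. Taking $\alpha=\omega/\sqrt2$, we obtain
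$$\lambda\ \ge\ \tfrac12|\nabla\omega|^2 .\tag{1}$$

**Lemma 1.** *Let $Z\in T_pM\otimes\mathbb C$ satisfy $g(Z,Z)=0$, and put $\zeta=Z\wedge JZ$. Then $\zeta$ is anti-self-dual, and*
$$|(\nabla_{\bar Z}J)Z|^2\ \le\ \frac\lambda4|\zeta|^2\ \le\ \langle\mathcal R\zeta,\zeta\rangle .$$

*Proof.* Write $Z=X+\bar Y$ with $X,Y\in T^{1,0}_p$. Then $0=g(Z,Z)=2\langle X,Y\rangle$. So there are a unitary basis $v_1,v_2$ of $T_p^{1,0}$ and numbers $a,b\ge0$ with
$$Z=av_1+b\bar v_2,\qquad \zeta=-2iab\;v_1\wedge\bar v_2,\qquad|\zeta|=2ab .$$
The form $\zeta$ has type $(1,1)$ and is orthogonal to $\omega$, so it is anti-self-dual.

We also have $g(\zeta,\zeta)=0$. Hence $\zeta=|\zeta|(\beta_1+i\beta_2)/\sqrt2$ for some orthonormal basis $\beta_1,\beta_2,\beta_3$ of $\Lambda^-_p$. Since $W^-$ is trace-free,
$$\langle\mathcal R\zeta,\zeta\rangle=\frac{|\zeta|^2}{2}\Big(\frac s6-\langle W^-\beta_3,\beta_3\rangle\Big)=\frac{|\zeta|^2}4\langle P^-\beta_3,\beta_3\rangle\ge\frac\lambda4|\zeta|^2 .$$

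For the other inequality, put
$$T(X,Y,V)=(\nabla_X\omega)(Y,V)=g((\nabla_XJ)Y,V).$$
Because $\nabla_XJ$ anticommutes with $J$, this vanishes when $Y$ and $V$ have opposite types. The cyclic sum of $T$ is $d\omega=0$. It follows that, on vectors of pure type, $T$ vanishes unless all three arguments have the same type.

Set $n_j=T(v_j,v_1,v_2)$. Then
$$|\nabla\omega|^2=2(|n_1|^2+|n_2|^2),\qquad T(\bar Z,Z,\cdot)=ab\,\big(T(v_2,v_1,\cdot)+T(\bar v_1,\bar v_2,\cdot)\big).$$
The last covector takes the values $0,\ abn_2,\ -ab\bar n_1,\ 0$ on $v_1,v_2,\bar v_1,\bar v_2$. Hence
$$|(\nabla_{\bar Z}J)Z|^2=a^2b^2(|n_1|^2+|n_2|^2)=\tfrac18|\nabla\omega|^2|\zeta|^2 .$$
Now apply (1). ∎

## 3. Holomorphic spheres

Let $f:S^2=\mathbb C\cup\{\infty\}\to M$ be harmonic, let $z=x+iy$, and put
$$Z=f_z=\tfrac12(f_x-if_y),\qquad\zeta=Z\wedge JZ .$$
We recall three standard facts from Micallef–Moore [16].

- Harmonicity says $\nabla_{\bar z}Z=0$. In particular, $Z$ has isolated zeros unless $f$ is constant.
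- A harmonic sphere is weakly conformal: $g(Z,Z)=0$.
- Up to a positive factor, the Hermitian extension of the second variation of energy to sections of $f^*TM\otimes\mathbb C$ is
$$Q(\xi,\eta)=\int_{\mathbb C}\Big(\langle\nabla_{\bar z}\xi,\nabla_{\bar z}\eta\rangle-\langle\mathcal R(Z\wedge\xi),Z\wedge\eta\rangle\Big)\,dx\,dy .$$

The map $f$ is *stable* if $Q\ge0$. Functions on $M$, such as $\lambda$, are evaluated along $f$.

To prove Theorem B, it suffices to find a nonconstant harmonic sphere with $\zeta\equiv0$. Indeed, $Z$ is then an eigenvector of $J$ on the connected set $\{Z\neq0\}$. So either $JZ=iZ$ everywhere or $JZ=-iZ$ everywhere, and $f(z)$ or $f(\bar z)$ is $J$-holomorphic.

**Lemma 2.** *Every stable harmonic sphere satisfies $\lambda|\zeta|^2\equiv0$.*

*Proof.* The sections $JZ$ and $zJZ$ extend smoothly over $\infty$, because the vector fields $\partial_z$ and $z\partial_z$ do. Put
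$$N=\nabla_{\bar z}(JZ)=(\nabla_{\bar Z}J)Z .$$
For $k=0,1$, Lemma 1 gives
$$Q(z^kJZ,z^kJZ)=\int_{\mathbb C}|z|^{2k}\big(|N|^2-\langle\mathcal R\zeta,\zeta\rangle\big)\le0 .$$
Since $Q\ge0$, both sections lie in the kernel of $Q$. For every section $\eta$ with compact support in $\mathbb C$, we therefore have
$$0=Q(JZ,\bar z\eta)-Q(zJZ,\eta)=\int_{\mathbb C}\langle N,\eta\rangle .$$
Thus $N=0$. By Lemma 1 again, $0=Q(JZ,JZ)\le-\frac14\int\lambda|\zeta|^2$. As $\lambda\ge0$, the claim follows. ∎

If $K>0$, then (1) is strict, so $\lambda>0$ and Theorem B already follows from Lemma 2 and (SU). In general we show that $\lambda$ is positive somewhere, and spread this positivity over $M$ by a conformal change.

### Proof of Theorem B

**Step 1: $\lambda\not\equiv0$.** Suppose that $\lambda\equiv0$. By (1) the metric is Kähler, so $|W^+|^2=s^2/24$. The trace-free operator $W^-$ has the eigenvalue $s/6$, so
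$$|W^-|^2\ge(s/6)^2+2(s/12)^2=s^2/24 .$$
The signature $\sigma$ then satisfies $12\pi^2\sigma=\int_M(|W^+|^2-|W^-|^2)\le0$, contrary to hypothesis.

**Step 2: perturbed minimizers.** Choose a smooth function $\psi\ge0$ of mean value $1$ with support in the open set $\{\lambda>0\}$. Then $\psi\le C\lambda$. Here and below, $C$ denotes constants independent of the parameter $t$. Solve $\Delta\varphi=\psi-1$, where $\Delta=\operatorname{div}\operatorname{grad}$. For small $t>0$ put
$$u=1+t\varphi,\qquad g_t=u^2g .$$
Norms without a subscript refer to $g$.

By (SU), there is a homotopically nontrivial sphere $f_t$ of least $g_t$-energy. It is harmonic and stable for $g_t$. Put $Z_t=(f_t)_z$ and $\zeta_t=Z_t\wedge JZ_t$. Comparison with a fixed map bounds the energies. Since $Z_t\to0$ at infinity, after an affine change of $z$ we have
$$\int_{\mathbb C}|Z_t|^2\le C,\qquad\sup_{\mathbb C}|Z_t|=|Z_t(0)|=1 .\tag{2}$$

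Consider any sequences $t_j\to0$ and $z_j\in\mathbb C$. The maps $f_{t_j}(\,\cdot+z_j)$ have bounded gradient. By elliptic regularity, a subsequence converges smoothly on compact sets to a $g$-harmonic map of finite energy. By (SU), the limit is a harmonic sphere.

This limit is stable. The inequality $Q\ge0$ passes to the limit for sections with compact support in $\mathbb C$. Such sections are dense in $W^{1,2}(S^2)$, because a point has zero capacity.

It follows that
$$\varepsilon_t:=\sup_{\mathbb C}\sqrt\lambda\,|\zeta_t|\longrightarrow0\qquad(t\to0).\tag{3}$$
Otherwise we could choose $t_j\to0$ and points $z_j$ at which $\sqrt\lambda\,|\zeta_{t_j}|$ stays bounded away from zero. The resulting limit would contradict Lemma 2.

**Step 3: stability of $f_t$.** The Weyl tensor is conformally invariant, and $g_t$ has scalar curvature $u^{-2}(s-6\Delta u/u)$. We have $g(Z_t,Z_t)=0$, so Lemma 1 applies to $Z_t$. In particular $\zeta_t$ is anti-self-dual, and
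$$\langle\mathcal R_t\zeta_t,\zeta_t\rangle_{g_t}=u^2\langle\mathcal R\zeta_t,\zeta_t\rangle-\frac{u\Delta u}2|\zeta_t|^2\ \ge\ u^2\,\frac\lambda4|\zeta_t|^2+\frac{tu}2(1-\psi)|\zeta_t|^2 .$$
The Levi-Civita connection $\nabla^t$ of $g_t$ differs from $\nabla$ by a tensor of size $O(t)$. Harmonicity of $f_t$ and Lemma 1 therefore give
$$|\nabla^t_{\bar z}(JZ_t)|^2_{g_t}=u^2\,|(\nabla^t_{\bar Z_t}J)Z_t|^2\ \le\ u^2\Big(\tfrac12\sqrt\lambda\,|\zeta_t|+Ct|Z_t|^2\Big)^2 .$$

Insert both estimates into the stability inequality for the section $JZ_t$. The terms $u^2\lambda|\zeta_t|^2/4$ cancel. Divide by $t$, and use $\psi\le C\lambda$ and $|\zeta_t|\le|Z_t|^2\le1$. This gives
$$\int_{\mathbb C}|\zeta_t|^2\le C\int_{\mathbb C}\Big(\lambda|\zeta_t|^2+\sqrt\lambda\,|\zeta_t||Z_t|^2+t|Z_t|^4\Big)\le C(\varepsilon_t+t)\int_{\mathbb C}|Z_t|^2 .$$
By (2) and (3), the right side tends to zero. Now take a limit as in Step 2 with $z_j=0$. It is a harmonic sphere with $|Z(0)|=1$ and $\zeta\equiv0$, as required. ∎

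## 4. Proof of Theorem A

Let $\pi=\pi_1(M)$, and let $\widetilde M$ be the universal cover.

### 4.1. Finite fundamental group

Here $b_1=0$. If also $b_2=0$, we are in case 1. Otherwise orient $M$ so that $b_2^+>0$, and choose a nonzero self-dual harmonic form $\omega$. By formality we may normalize it so that $|\omega|^2=2$. Then $M$ is almost Kähler and (1) holds.

**Suppose that $b_2^->0$.** We argue much as in [1, 6]. Since $P^-\ge0$, a nonzero anti-self-dual harmonic form $\eta$ is parallel. Then $P^-\eta=0$, so $\lambda\equiv0$, and $\omega$ is parallel by (1).

Scale $\eta$ so that $|\eta|=|\omega|$. The form $\omega+\eta$ is then decomposable, and its kernel is a parallel plane field. By de Rham's theorem, the compact manifold $\widetilde M$ is a Riemannian product $S^2\times S^2$. Finally,
$$4=\chi(\widetilde M)=|\pi|\,(2+b_2)\ge4|\pi| ,$$
so $\pi$ is trivial. This is case 6.

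**Suppose that $b_2^-=0$.** Then
$$c_1^2=2\chi+3\sigma=4+5b_2>0 .$$
We claim that $b_2=1$; compare [7]. Otherwise, formality gives a nowhere vanishing self-dual harmonic form pointwise orthogonal to $\omega$. The plane bundle $\omega^\perp\subset\Lambda^+$ underlies the canonical line bundle, so this would force $c_1=0$.

Let $h$ be the generator of $H^2(M;\mathbb Z)/\text{torsion}$ of which $[\omega]$ is a positive multiple. Since $h^2=1$ and $c_1^2=9$, we have $c_1=\pm3h$ modulo torsion. The Chern–Weil formula for $c_1$ (Blair [2]; see [9, §1]) reads
$$4\pi\,c_1\cdot[\omega]=\int_M\Big(s+\tfrac12|\nabla\omega|^2\Big).$$
The integral is positive, because $K\ge0$ and a manifold with $\chi=3$ is not flat. Thus $c_1=3h$.

The form $\omega$ lifts to a symplectic form on the closed manifold $\widetilde M$, so $\pi_2(M)=H_2(\widetilde M;\mathbb Z)\ne0$. Theorem B now gives a nonconstant $J$-holomorphic sphere. Passing to the underlying simple curve [14, §2.5], we may assume that it is somewhere injective.

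Its class $A$ has positive symplectic area, so $h(A)\ge1$ and $c_1(A)\ge3$. Among the manifolds in (McD), only $\mathbb{CP}^2$ has $b_2=1$. This is case 2.

### 4.2. Infinite fundamental group

By (CG), $\widetilde M$ splits off a line, so the Gauss–Bonnet integrand vanishes. Hence $0=\chi=2-2b_1+b_2$, and $b_1\ge1$.

Choose a nonzero harmonic one-form with integral periods. It is parallel by Bochner's formula. Rescale it to unit length, and let $\ell\mathbb Z$ be its new group of periods. Its lift to $\widetilde M$ is $dr$ for some function $r$. The flow of $\nabla r$ gives an isometry $\widetilde M=Y\times\mathbb R$, where $Y=\{r=0\}$. Each element of $\pi$ acts by an orientation-preserving isometry of $Y$ and a translation of $\mathbb R$. These translations form the group $\ell\mathbb Z$.

Let $G$ be the kernel of $\pi\to\ell\mathbb Z$, and put $\Sigma=Y/G$. This is a fibre of $r:M\to\mathbb R/\ell\mathbb Z$. It is a closed connected oriented three-manifold with $K\ge0$, and
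$$M=(\Sigma\times\mathbb R)/\ell\mathbb Z=\Sigma\tilde\times_\rho S^1 .$$
By (CG), its universal cover $Y$ is Euclidean, compact, or a product $S^2\times\mathbb R$. If $Y$ is Euclidean, we are in case 3. If $Y$ is compact, (H) gives case 5.

Let $Y=S^2\times\mathbb R$. The group $G$ acts faithfully on the factor $\mathbb R$, because an orientation-preserving isometry of $S^2$ has a fixed point. So $G$ is a discrete cocompact group of isometries of $\mathbb R$. There are two possibilities.

*The group $G$ is generated by two reflections.* Then $\Sigma$ is obtained from $S^2\times[0,1]$ by dividing each boundary sphere by a free involution. Each half is the twisted interval bundle over $\mathbb{RP}^2$, which is $\mathbb{RP}^3$ minus a ball. Thus $\Sigma\cong\mathbb{RP}^3\sharp\mathbb{RP}^3$, and we are in case 5.

*The group $G$ consists of translations.* Then $\pi$ acts freely on the factor $\mathbb R^2$ of $\widetilde M=S^2\times\mathbb R^2$. Indeed, an element with a fixed point there preserves $r$, so it lies in $G$ and is trivial. The action is properly discontinuous and cocompact, since $S^2$ and $M$ are compact. Hence $\mathbb R^2/\pi$ is a flat torus or a flat Klein bottle. As $\pi$ preserves the orientation of $S^2\times\mathbb R^2$, these give cases 4 and 7 respectively. ∎

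## 5. Case 7 cannot be omitted

For an example, take the round sphere $S^2\subset\mathbb R^3$ and divide $S^2\times\mathbb R^2$ by the group generated by the orientation-preserving isometries
$$(p,x,y)\mapsto(p,\,x+1,\,y),\qquad(p,x,y)\mapsto(-p,\,-x,\,y+1).$$

Now let $M$ be any manifold of type 7. It is closed and oriented, and $K\ge0$. Its fundamental group is that of the Klein bottle, so $b_1=1$. Since $\chi=0$, we get $b_2=0$. The harmonic forms are therefore spanned by $1$, $\theta$, $*\theta$ and $\mathrm{vol}$, where $\theta$ is a parallel one-form. All of them are parallel, so $M$ is geometrically formal.

The group $\pi_1(M)$ is infinite, nonabelian and torsion-free. In cases 1, 2 and 6 the fundamental group is finite. In case 4 it is abelian. In case 5 it is infinite cyclic or has torsion. Case 3 is excluded because $\widetilde M$ is not contractible.

The gap in [1] is in §4.3 of the arXiv version. There the area form of the foliation by two-spheres is treated as globally defined, but in case 7 this foliation is not orientable. The same family is missing from Theorem 4 of the preprint [8].

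## References

1. C. Bär, *Geometrically formal 4-manifolds with nonnegative sectional curvature*, Comm. Anal. Geom. 23 (2015), 479–497. We refer to the version arXiv:1212.1325.
2. D. E. Blair, *The "total scalar curvature" as a symplectic invariant and related results*, Proc. 3rd Congress of Geometry (Thessaloniki, 1991), 79–83.
3. J. Cheeger and D. Gromoll, *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. 96 (1972), 413–443.
4. R. S. Hamilton, *Four-manifolds with positive curvature operator*, J. Differential Geom. 24 (1986), 153–179.
5. I. Kim, *4-dimensional Riemannian manifolds with a harmonic 2-form of constant length*, arXiv:1711.00173.
6. I. Kim, *Almost-Kähler four manifolds with nonnegative biorthogonal curvature*, arXiv:2311.16749.
7. D. Kotschick, *On products of harmonic forms*, Duke Math. J. 107 (2001), 521–531.
8. D. Kotschick, *Geometric formality and non-negative scalar curvature*, arXiv:1212.3317, version of December 21, 2012.
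9. C. LeBrun, *Weyl curvature, del Pezzo surfaces, and almost-Kähler geometry*, J. Geom. Anal. 25 (2015), 1744–1772; arXiv:1310.0848.
10. C. LeBrun, *An overview of Einstein 4-manifolds*, arXiv:2609.03033.
11. A.-K. Liu, *Some new applications of general wall crossing formula, Gompf's conjecture and its applications*, Math. Res. Lett. 3 (1996), 569–585.
12. G. Liu, *3-manifolds with nonnegative Ricci curvature*, Invent. Math. 193 (2013), 367–375.
13. D. McDuff, *Immersed spheres in symplectic 4-manifolds*, Ann. Inst. Fourier 42 (1992), 369–392.
14. D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.
15. W. H. Meeks III and S.-T. Yau, *Topology of three dimensional manifolds and the embedding problems in minimal surface theory*, Ann. of Math. 112 (1980), 441–484.
16. M. J. Micallef and J. D. Moore, *Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes*, Ann. of Math. 127 (1988), 199–227.
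17. H. Ohta and K. Ono, *Notes on symplectic 4-manifolds with $b_2^+=1$, II*, Internat. J. Math. 7 (1996), 755–770.
18. J. Sacks and K. Uhlenbeck, *The existence of minimal immersions of 2-spheres*, Ann. of Math. 113 (1981), 1–24.
19. W. Seaman, *Two-forms on four manifolds*, Proc. Amer. Math. Soc. 101 (1987), 353–357.
20. H. Seshadri, *Manifolds with nonnegative isotropic curvature*, arXiv:0707.3894.
21. Y.-T. Siu and S.-T. Yau, *Compact Kähler manifolds of positive bisectional curvature*, Invent. Math. 59 (1980), 189–204.
22. C. H. Taubes, *SW ⇒ Gr: from the Seiberg–Witten equations to pseudo-holomorphic curves*, J. Amer. Math. Soc. 9 (1996), 845–918.
23. C. Wendl, *Holomorphic Curves in Low Dimensions*, Lecture Notes in Math. 2216, Springer, 2018.
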